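\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\def\Rw{\Rightarrow}
\def\p{\varphi}
\def\inv{^{-1}}
\def\edge{\relbar\joinrel\relbar}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\proof}{\par\medbreak\noindent{\bf Proof}.\enspace}
\newcommand{\qed}{\hfill$\square$\par\bigbreak}

\title{Double cosets and intersections\\ in 3-manifold groups and graph groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a compact orientable 3-manifold with empty or toroidal boundary. It is proved that membership in a product of two finitely generated subgroups of $\pi_1(M)$ is decidable if and only if all the prime summands of $M$ are geometric. In every other case, it is also undecidable whether the intersection of two such subgroups is trivial, and whether it is finitely generated. For a graph group, each of the three problems is decidable if and only if the graph is a transitive forest.
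\end{abstract}

\section{Introduction}

Mihailova discovered in 1958 that membership in a finitely generated subgroup of a direct product of two free groups can be undecidable \cite{Mih}. Many neighbouring groups behave better. Kapovich, Weidmann and Myasnikov solved the membership problem for the graph groups (right angled Artin groups) defined by chordal graphs \cite{KWM}, and Kazachkov recently proved it unsolvable for all other graph groups \cite{Kaz}. Friedl and Wilton solved it for the fundamental groups of compact 3-manifolds \cite{FW}, where the word and conjugacy problems are solvable too (see the survey \cite{AFW2}).

Less is known about problems which involve two finitely generated subgroups $H$ and $K$. Membership in $HK$ is decidable in a finitely presented group if all such products are closed in the profinite topology. This holds for geometric 3-manifolds, by results of Lennox and Wilson \cite{LW}, Niblo \cite{Nib}, and Minasyan and Mineh \cite{MM}. Sun proved that the other prime 3-manifolds with empty or toroidal boundary are not even subgroup separable \cite{Sun}, but the theorem of Friedl and Wilton shows that this need not rule out an algorithm. For graph groups defined by transitive forests, membership in $HK$ is decidable by a theorem of Lohrey and Steinberg \cite{LoS}, and Delgado, Ventura and Zakharov can decide whether $H \cap K$ is finitely generated \cite{DVZ}. The latter authors left open the case of the path on four vertices.

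In this paper, we determine which 3-manifolds with empty or toroidal boundary admit an algorithm for membership in $HK$: they are exactly those for which the profinite method works (Theorem \ref{manifolds}). For all the others, triviality and finite generation of $H \cap K$ are undecidable as well. We also classify the graph groups for each of the three problems (Theorem \ref{graphs}).

Our starting point is the argument used by Rodaro, Silva and Sykiotis to produce fixed subgroups which are not finitely generated \cite{RSS}. In $F_{a,c} \times \langle b \rangle$, the substitution $a \mapsto ab$, $c \mapsto b\inv c$ carries the free factor onto a second copy of itself. The gap between the two copies is an integer counter, which is why they meet along the non rational set $\{ a^nc^n \}$. We attach such a counter to any homomorphism onto $\Z$ with finitely generated kernel. If neighbouring vertex groups of a splitting measure the counter in different units, it can be multiplied and divided. Two suitable ratios then simulate any computation, by the arithmetic coding of Minsky and Conway \cite{Min,Con}.

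The closest earlier work is Kazachkov's construction for the pentagon \cite{Kaz}, which encodes a machine in a subgroup of the group of the path on four vertices. We regard the undecidability of membership in $HK$ for that group as implicit there. We claim no novelty for it, nor for its consequence for graph manifolds (see \cite{NW}). Counter machines had already been simulated by rational subsets of the same group in \cite{LoS}. What is new here is the general criterion (Theorem \ref{hnn}), its application to manifolds with hyperbolic pieces, whose groups may contain no copy of $F_2 \times \Z$, and the results on intersections. The ratios we use are a form of the dilation, or spirality, of Rubinstein and Wang \cite{RW} and Liu \cite{Liu}. The idea of gluing virtual fibres of hyperbolic pieces so that they spiral is taken from Sun \cite{Sun}. For nonseparability one nontrivial ratio is enough, whereas we must control the prime factors of two.

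\section{Preliminaries}

Let $G$ be a finitely generated group. Elements of $G$ are given by words, and finitely generated subgroups by finite sets of words. We consider the following problems, for $g \in G$ and finitely generated $H,K \leq G$:
\begin{itemize}
\item the {\em double coset problem}: is $g \in HK$?
\item the {\em trivial intersection problem}: is $H \cap K = 1$?
\item the {\em finite generation problem}: is $H \cap K$ finitely generated?
\end{itemize}
The first one covers arbitrary double cosets, because $HxK = H(xKx\inv)x$.

We call a pair $(H,K)$ of finitely generated subgroups of $G$ {\em wild} if there exist $z \in G$, a recursive set $R \subseteq \Z$ and a nonrecursive set $S \subseteq R$ such that:
\begin{itemize}
\item[(W1)] if $j \in S$, then $z^j \in HK$ and $z^{-j}Hz^j \cap K$ is not finitely generated;
\item[(W2)] if $j \in R \setminus S$, then $z^j \notin HK$ and $z^{-j}Hz^j \cap K = 1$.
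\end{itemize}
In this case $HK$ is not a recursive subset of $G$, and the three problems are unsolvable. A wild pair in a subgroup of $G$ is also wild in $G$.

A {\em two-counter machine} has a finite set $\Sigma$ of states, including an initial state $s_0$ and a final state $f$, and two counters with values in $\N$. Each state other than $f$ carries exactly one instruction, which concerns one of the counters. It is either ``add 1 and go to $s'$'', or ``if the counter is positive, subtract 1 and go to $s'$, otherwise go to $s''$''.

\begin{Theorem}
\label{minsky}
{\rm \cite[Chapter 14]{Min}}
There exist a nonrecursive set $P \subseteq \N$ and a two-counter machine with the following property. The run starting in state $s_0$ with counters $(2^n,0)$ reaches $f$ if $n \in P$, and visits infinitely many distinct configurations if $n \notin P$.
\end{Theorem}

To obtain the last clause, apply Minsky's simulation to a machine with several counters, one of which counts the steps.

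All 3-manifolds are assumed compact, connected and orientable, with boundary a possibly empty union of tori. A prime 3-manifold is {\em geometric} if it is Seifert fibred, or is a Sol manifold, or has hyperbolic interior of finite volume. Our general reference is \cite{AFW1}.

Finite dimensional vector spaces over $\Q$ carry the topology induced by the real numbers. Note that surjective linear maps are open. We need two consequences of Wise's theorem that cusped hyperbolic 3-manifolds have virtually compact special groups \cite{Wis}.

\begin{Theorem}
\label{special}
Let $G$ be the fundamental group of an orientable noncompact hyperbolic 3-manifold of finite volume.
\begin{itemize}
\item[(i)] {\rm \cite{CDW,Wis}} Every geometrically finite subgroup of $G$ is a retract of a finite index subgroup of $G$.
\item[(ii)] {\rm \cite{Ago,Wis}} For every nonzero $\p \in \Hom(G,\Q)$, there exist a finite index subgroup $N \leq G$ and an open set $W \subseteq \Hom(N,\Q)$ such that $\p|_N$ lies in the closure of $W$ and every element of $W$ has finitely generated kernel.
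\end{itemize}
\end{Theorem}

Part (ii) is Agol's virtual fibering theorem \cite[Theorem 5.1]{Ago}, where $W$ is the set of rational points in the open cone over a fibred face of the Thurston norm ball.

A group is {\em double coset separable} if $HK$ is closed in the profinite topology for all finitely generated subgroups $H$ and $K$.

\begin{Theorem}
\label{separable}
The following groups are double coset separable: polycyclic-by-finite groups {\rm \cite{LW}}, fundamental groups of Seifert fibred 3-manifolds {\rm \cite{Nib}}, finitely generated Kleinian groups {\rm \cite{MM}}, and free products of two double coset separable groups {\rm \cite{Cou}}.
\end{Theorem}

Finally, the {\em graph group} $G(\Gamma)$ of a finite simple graph $\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. Induced subgraphs define subgroups. A {\em transitive forest} is a graph in which no four vertices induce a path or a cycle.

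\begin{Theorem}
\label{forests}
Let $\Gamma$ be a finite transitive forest.
\begin{itemize}
\item[(i)] {\rm \cite{LoS}} It is decidable whether a given element of $G(\Gamma)$ belongs to a given rational subset.
\item[(ii)] {\rm \cite{DVZ}} It is decidable whether two given finitely generated subgroups of $G(\Gamma)$ have finitely generated intersection. If they do, generators of the intersection can be computed.
\end{itemize}
\end{Theorem}

\section{HNN extensions}

In this section, we fix a group $V$, subgroups $A_1,\ldots,A_d \leq V$ and monomorphisms $\theta_i: A_i \to V$, and we write
\begin{equation}
\label{pres}
G = \langle V, t_1,\ldots,t_d \mid t_i\inv a t_i = \theta_i(a) \;\; (a \in A_i,\ 1 \leq i \leq d) \rangle.
\end{equation}
The subgroup $F = \langle t_1,\ldots,t_d \rangle$ is free on the $t_i$. We use Britton's Lemma \cite[Section IV.2]{LS}: a word which involves stable letters and represents 1 contains a {\em pinch}, that is, a factor $t_i\inv a t_i$ or $t_i \theta_i(a) t_i\inv$ with $a \in A_i$.

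A {\em $G$-automaton} consists of a right $V$-set $X$ and, for each $i$, an $A_i$-invariant subset $X_i \subseteq X$ with an injective map $\tau_i: X_i \to X$ such that
\begin{equation}
\label{equiv}
\tau_i(xa) = \tau_i(x)\,\theta_i(a) \qquad (x \in X_i,\ a \in A_i).
\end{equation}
We view it as a labelled graph with vertex set $X$. For $x \in X$ and $v \in V$, there is an edge labelled $v$ from $x$ to $xv$. For $x \in X_i$, there is an edge labelled $t_i$ from $x$ to $\tau_i(x)$, which may be traversed backwards with label $t_i\inv$. Let $L(x,y)$ be the set of elements of $G$ represented by labels of paths from $x$ to $y$. Then $L(x,x)$ is a subgroup, and
\begin{equation}
\label{cosets}
g \in L(x,y) \; \Rw \; L(x,y) = L(x,x)g \; \mbox{ and } \; L(y,y) = g\inv L(x,x) g.
\end{equation}

The following lemma is a version of the standard properties of folded graphs of groups (cf.\ \cite{Bas,KWM}).

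\begin{Lemma}
\label{folded}
Let $x,y$ be vertices of a $G$-automaton.
\begin{itemize}
\item[(i)] If $u \in F \cap L(x,y)$, then the reduced word in the $t_i^{\pm 1}$ representing $u$ labels a path from $x$ to $y$.
\item[(ii)] If all point stabilizers in $V$ are finitely generated and each $X_i$ consists of finitely many $A_i$-orbits, then $L(x,x)$ is finitely generated.
\end{itemize}
\end{Lemma}

\proof
(i) Let $a \in A_i$. By (\ref{equiv}) and the invariance of $X_i$, a path labelled $at_i$ can be replaced by a path labelled $t_i\theta_i(a)$ with the same endpoints. Likewise, $\theta_i(a)t_i\inv$ can be replaced by $t_i\inv a$. We call these moves {\em slides}. Paths labelled $t_it_i\inv$ or $t_i\inv t_i$ are closed, so slides allow us to remove any pinch from the label of a path.

Hence $u$ is represented by the label $v_0r_1v_1 \ldots r_nv_n$ of a path from $x$ to $y$, where $v_k \in V$, the $r_k$ are stable letters or their inverses, and there is no pinch. We use induction on the length of $u$. If $u = 1$, then Britton's Lemma gives $n = 0$ and $v_0 = 1$, so $x = y$. Otherwise, write the reduced word of $u$ as $ru'$, where $r$ is a letter. The word
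$$(u')\inv r\inv v_0r_1v_1 \ldots r_nv_n$$
represents 1, and its only possible pinch is $r\inv v_0r_1$. Thus $r_1 = r$, and after a slide our path begins with an edge labelled $r$, from $x$ to some $x'$. Now $u' \in L(x',y)$ and the induction hypothesis applies.

(ii) Choose a representative $w$ of each $A_i$-orbit of each $X_i$. Let $Y$ be the finite set consisting of $x$, these points $w$ and their images $\tau_i(w)$. The $t_i$-edge starting at $wa$ can be replaced by the path labelled $a\inv t_i\theta_i(a)$, which represents the same element of $G$. After merging consecutive edges labelled in $V$, we see that every element of $L(x,x)$ comes from a closed path with all its vertices in $Y$. For $w,w' \in Y$, the set $\{ v \in V \mid wv = w' \}$ is empty or a coset of the stabilizer of $w$. Keep one edge for each such coset, one loop for each generator of each stabilizer, and the edges labelled by stable letters between points of $Y$. We obtain a finite graph whose fundamental group at $x$ maps onto $L(x,x)$.
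\qed

We can now prove our criterion.

\begin{Theorem}
\label{hnn}
Let $G$ be as in {\rm (\ref{pres})}. Let $\p: V \to \Z$ be an epimorphism with finitely generated kernel, nonzero on each $A_i$, and let $\lambda_1,\ldots,\lambda_d$ be positive rationals such that
$$\p(\theta_i(a)) = \lambda_i\p(a) \qquad (a \in A_i).$$
If the multiplicative group generated by the $\lambda_i$ contains two coprime integers $p,q > 1$, then $G$ has a wild pair.
\end{Theorem}

\proof
Take the machine and the set $P$ of Theorem \ref{minsky}. We first code the machine by a directed graph $\Omega$ with vertex set $\Sigma \times \Z$. A {\em rule} from $s$ to $s'$ is a family of edges
\begin{equation}
\label{rule}
(s,km+r) \longrightarrow (s',k'm+r') \qquad (m \in \Z),
\end{equation}
where $k,k' \geq 1$ and $r,r'$ are fixed integers. Its {\em slope} is $k'/k$. If the instruction at $s$ adds 1 to the first counter, we take the rule $(s,m) \to (s',pm)$. If it tests the first counter, we take the rules
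$$(s,pm) \to (s',m) \qquad \mbox{and} \qquad (s,pm+r) \to (s'',pm+r) \quad (0 < r < p).$$
For the second counter, we use $q$ instead of $p$. Finally, we add the two rules $(f,m) \to (f,pm)$ and $(f,m) \to (f,qm)$. The edges of $\Omega$ are those of these finitely many rules.

Every vertex $(s,m)$ with $s \neq f$ has exactly one outgoing edge. Since $p$ and $q$ are coprime, following these edges from $(s,p^\alpha q^\beta)$ reproduces the run of the machine from state $s$ with counters $(\alpha,\beta)$. Let $\Omega_n$ be the connected component of $(s_0,p^{2^n})$, ignoring orientations. We claim that
\begin{equation}
\label{halts}
n \in P \; \Rw \; (f,1) \in \Omega_n \mbox{ and $\pi_1(\Omega_n)$ is not finitely generated},
\end{equation}
\begin{equation}
\label{runs}
n \notin P \; \Rw \; (f,1) \notin \Omega_n \mbox{ and $\Omega_n$ is a tree}.
\end{equation}

If $n \in P$, then $\Omega_n$ meets the infinite square grid formed by the vertices $(f,p^\alpha q^\beta)$ with $\alpha,\beta \geq 0$, and so contains it. This gives (\ref{halts}).

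Let $n \notin P$, so that the forward orbit $O$ of $(s_0,p^{2^n})$ is infinite and avoids the state $f$. Consider the set of vertices from which a directed path leads to $O$. None of them has state $f$, since no edge leaves that state. Hence each has a single outgoing edge, and the set is closed under successors and predecessors. It is therefore the vertex set of $\Omega_n$. An embedded cycle in $\Omega_n$ would have as many edges as vertices, so it would contain the outgoing edge of each of its vertices. It would then contain all but finitely many points of $O$, which is absurd. Thus (\ref{runs}) holds.

Next, we build a finite graph $\Delta$ labelled by the stable letters. Let $\lambda: F \to \Q_{>0}$ be the homomorphism with $\lambda(t_i) = \lambda_i$. Its image is not cyclic, so $d \geq 2$. Number the rules $1,\ldots,h$. The slope of rule $e$ lies in $\langle p,q \rangle$, so it equals $\lambda(w)$ for some $w \in F$. Let $u_e$ be the reduced form of
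$$(t_2^m t_1 t_2^{-m} t_1\inv)\, w\, (t_1\inv t_2^{-m} t_1 t_2^m), \qquad m > |w| + 2.$$
Then $u_e$ begins and ends with $t_2$, and $\lambda(u_e)$ is the slope of rule $e$.

For each state $s$, take a path labelled $t_1^h$ with vertices $s = s^{(0)}, s^{(1)}, \ldots, s^{(h)}$. For each rule $e$, from $s$ to $s'$, add a new path labelled $u_e$ from $s^{(e)}$ to $s'^{(e)}$, and call its last edge $\varepsilon_e$. In the resulting graph $\Delta$, each vertex has at most one outgoing and at most one incoming edge with any given label $t_i$. Deleting the edges $\varepsilon_e$ leaves disjoint trees $\Delta_s$ $(s \in \Sigma)$, with $s \in \Delta_s$.

For a vertex $y$ of $\Delta_s$, let $w_y$ label the path from $s$ to $y$ in $\Delta_s$, and put $c_y = C\lambda(w_y)$. Here the positive integer $C$ is chosen so that all the $c_y$ are integers. Let $\ell \geq 1$ be a common multiple of all the products $c_yk$, where $k$ occurs in a rule (\ref{rule}).

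We now define a $G$-automaton. Its vertices are the pairs $(y,m)$, with $y$ a vertex of $\Delta$ and $m \in \Z$, and $V$ acts by
$$(y,m)v = (y,\, m + \ell\p(v)).$$
If $y \to y'$ is an edge of some $\Delta_s$ with label $t_i$, we set
$$\tau_i(y,c_ym) = (y',c_{y'}m) \qquad (m \in \Z).$$
If $y \to y'$ is the edge $\varepsilon_e$, and rule $e$ is (\ref{rule}), we set
$$\tau_2(y,\, c_y(km+r)) = (y',\, c_{y'}(k'm+r')) \qquad (m \in \Z).$$
Let $X_i$ be the set on which $\tau_i$ has been defined. The property of the labels of $\Delta$ noted above shows that $\tau_i$ is well defined and injective. The set $X_i$ is $A_i$-invariant by the choice of $\ell$.

In the first formula we have $c_{y'} = \lambda_ic_y$. In the second we have $k'/k = \lambda(u_e) = c_y\lambda_2/c_{y'}$. In both cases, $\tau_i$ acts on the second coordinate as an affine map of slope $\lambda_i$. It therefore turns a shift by $\ell\p(a)$ into a shift by $\ell\lambda_i\p(a) = \ell\p(\theta_i(a))$, which proves (\ref{equiv}). All point stabilizers equal $\ker\p$, and $X_i$ has finitely many $A_i$-orbits because $\p(A_i) \neq 0$. Thus both parts of Lemma \ref{folded} apply.

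Let $\Omega'$ be the graph formed by the vertices $(y,c_ym)$ and all the edges labelled by stable letters. For fixed $s$ and $m$, it contains a copy of the tree $\Delta_s$ on the vertices $(y,c_ym)$ with $y \in \Delta_s$. Collapsing each of these trees to a point $(s,m)$ gives exactly $\Omega$. Write $x_n = (s_0,Cp^{2^n})$. By Lemma \ref{folded}(i),
\begin{equation}
\label{connect}
F \cap L(x_{n'},x_n) \neq \emptyset \; \Leftrightarrow \; \Omega_{n'} = \Omega_n.
\end{equation}
Since reduced paths of $\Omega'$ have reduced labels, the same lemma gives
\begin{equation}
\label{loops}
F \cap L(x_n,x_n) \cong \pi_1(\Omega',x_n) \cong \pi_1(\Omega_n).
\end{equation}

The residue of $Cp^{2^n}$ modulo $\ell$ partitions $\N$ into finitely many recursive sets. For one of them, say $J$, the set $J \cap P$ is not recursive. Fix $n_0 \in J \cap P$ and $z \in V$ with $\p(z) = 1$. For $n \in J$, let
$$j_n = C(p^{2^n} - p^{2^{n_0}})/\ell,$$
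so that $x_{n_0}z^{j_n} = x_n$. As $j_n$ is a strictly increasing computable function of $n$, the set $R = \{ j_n \mid n \in J \}$ is recursive and $S = \{ j_n \mid n \in J \cap P \}$ is not.

Put $H = L(x_{n_0},x_{n_0})$, which is finitely generated by Lemma \ref{folded}(ii). By (\ref{cosets}) and (\ref{connect}), we have $z^{j_n} \in HF$ if and only if $\Omega_n = \Omega_{n_0}$. By (\ref{halts}) and (\ref{runs}), this happens if and only if $n \in P$. Moreover, (\ref{cosets}) and (\ref{loops}) give $z^{-j_n}Hz^{j_n} \cap F \cong \pi_1(\Omega_n)$, which is not finitely generated if $n \in P$ and is trivial otherwise. Therefore $(H,F)$ is wild.
\qed

A single ratio would not suffice in Theorem \ref{hnn}. Indeed, $\langle a,t \mid t\inv at = a^2 \rangle$ has decidable membership in rational subsets \cite{CCZ}, and so has no wild pair.

\section{Amalgams}

Let $E \cong \Z^2$ be a subgroup of a group $G$, and write $E^* = \Hom(E,\Q)$. A homomorphism from a finite index subgroup of $E$ to $\Q$ extends uniquely to $E$, and we regard it as an element of $E^*$.

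We call a triple $\omega = (\omega_0,\omega_1,\omega_2) \in (E^*)^3$ {\em realizable in} $G$ if $E$ has a finite index subgroup $E_\omega$ with the following property. For every finite index subgroup $D \leq E_\omega$, there exist a finitely generated $N \leq G$, elements $g_0,g_1,g_2 \in G$ and $\p \in \Hom(N,\Q)$ such that:
\begin{itemize}
\item[(R1)] the three double cosets $Ng_iE$ are distinct;
\item[(R2)] $g_i\inv Ng_i \cap E = D$ for each $i$;
\item[(R3)] $\p(g_ieg_i\inv) = \omega_i(e)$ for each $i$ and all $e \in D$;
\item[(R4)] $\ker\p$ is finitely generated.
\end{itemize}

We consider two kinds of pairs $(G,E)$. The pair is of {\em product type}, with {\em fibre} $b$, if $G$ has a subgroup $F_{a,c} \times \langle b \rangle$, where $F_{a,c}$ is free on $a$ and $c$, such that $\langle b,c \rangle$ is a finite index subgroup of $E$. It is of {\em cusp type} if $G$ is as in Theorem \ref{special} and $E$ is a maximal parabolic subgroup.

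For product type, the kernels in (R4) are tilted copies of a free group, as in \cite{RSS}.

\begin{Lemma}
\label{product}
Let $(G,E)$ be of product type with fibre $b$. Then every triple such that $\omega_0(b) = \omega_1(b) = \omega_2(b) \neq 0$ is realizable.
\end{Lemma}

\proof
Take $E_\omega = \langle b,c \rangle$. A finite index subgroup $D$ has a basis of the form $b^m$, $y = c^kb^r$, with $k,m \geq 1$. Let $g_i = a^i$ and $y_i = g_iyg_i\inv$. The elements $a^ic^ka^{-i}$ $(i = 0,1,2)$ freely generate a subgroup of $F_{a,c}$, so
$$N = \langle y_0,y_1,y_2 \rangle \times \langle b^m \rangle$$
is a direct product whose first factor is free on the $y_i$.

If $g_j \in Ng_iE$, then $y_j$ is conjugate to $y_i$ in $N$, whence $i = j$. This proves (R1). The group $N \cap g_iEg_i\inv$ contains $g_iDg_i\inv$ and centralizes $y_i$. The centralizer of $y_i$ in $N$ is $\langle y_i,b^m \rangle = g_iDg_i\inv$, so (R2) holds.

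Define $\p(y_i) = \omega_i(y)$ and $\p(b^m) = \omega_0(b^m)$. Then (R3) holds. Since $\p(b^m) \neq 0$ and $\p(N)$ is cyclic, $\ker\p$ projects isomorphically onto a finite index subgroup of $\langle y_0,y_1,y_2 \rangle$. This proves (R4).
\qed

\begin{Lemma}
\label{cusp}
Let $(G,E)$ be of cusp type. Then the set of realizable triples contains a dense open subset of $(E^*)^3$.
\end{Lemma}

\proof
Choose $g_0,g_1,g_2 \in G$ so that the parabolic groups $g_iEg_i\inv$ have distinct fixed points on the sphere at infinity. Surround these points by disjoint closed round discs. For large $k$, every nontrivial element of $B_i = \{ g_ie^kg_i\inv \mid e \in E \}$ maps the complement of the $i$th disc into that disc. By Klein's combination theorem (see \cite{Mas}), the $B_i$ generate their free product, and this group is geometrically finite. By Theorem \ref{special}(i), it is a retract of a finite index subgroup $N_0 \leq G$.

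For a finite index subgroup $N_1 \leq N_0$, define a linear map
$$\rho_{N_1}: \Hom(N_1,\Q) \to (E^*)^3$$
by letting the $i$th component of $\rho_{N_1}(\p)$ be $e \mapsto \p(g_ieg_i\inv)$. Any three homomorphisms $B_i \to \Q$ extend to $B_0 * B_1 * B_2$, and then to $N_0$ through the retraction. Hence $\rho_{N_1}$ is onto. We claim that, for $\p \in \Hom(N_1,\Q)$,
\begin{equation}
\label{fibred}
\ker\p \mbox{ is finitely generated} \; \Rw \; \rho_{N_1}(\p) \mbox{ is realizable}.
\end{equation}

Take $E_\omega = E \cap \bigcap_i g_i\inv N_1g_i$, and let $D \leq E_\omega$ have finite index. As $\rho_{N_1}$ is onto, there is a homomorphism $\psi: N_1 \to (E \otimes \Q)^3$ sending each $g_ieg_i\inv \in N_1$ to the triple with $e$ in position $i$ and zero elsewhere. Let $N = \psi\inv(D^3)$. The quotient $N_1/N$ is a finitely generated abelian torsion group, so it is finite. Thus $N$ is finitely generated and $\p|_N$ satisfies (R4). Conditions (R2) and (R3) hold by construction. If $g_j \in Ng_iE$ with $i \neq j$, then components $i$ and $j$ of $\rho_{N_1}$ would coincide, contradicting surjectivity. This gives (R1), and proves (\ref{fibred}).

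Now let $\omega \in (E^*)^3$ be nonzero, and write $\omega = \rho_{N_0}(\p)$. Apply Theorem \ref{special}(ii) to $N_0$ and $\p$, obtaining $N_1 \leq N_0$ and an open set $W \subseteq \Hom(N_1,\Q)$. The set $\rho_{N_1}(W)$ is open, it consists of realizable triples by (\ref{fibred}), and its closure contains $\omega$. The union of these sets, as $\omega$ varies, is open and dense.
\qed

\begin{Theorem}
\label{amalgam}
Let $G = G_1 *_E G_2$, where $E \cong \Z^2$ and each pair $(G_j,E)$ is of product type or of cusp type. If both are of product type, assume that their fibres are linearly independent in $E$. Then $G$ has a wild pair.
\end{Theorem}

\proof
Let $\Lambda = \{ 2^\alpha 3^\beta \mid \alpha,\beta \in \Z \}$. We first find nonzero $\omega_0,\omega_1,\omega_2 \in E^*$ and multiplicatively independent $\lambda_1,\lambda_2 \in \Lambda$ such that
\begin{equation}
\label{match}
\begin{array}{l}
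(\omega_0,\omega_1,\omega_2) \mbox{ is realizable in } G_1,\\
(\omega_0,\lambda_1\omega_1,\lambda_2\omega_2) \mbox{ is realizable in } G_2.
\end{array}
\end{equation}

Suppose that both pairs are of product type, with fibres $b_1$ and $b_2$. Put $(\lambda_0,\lambda_1,\lambda_2) = (1,2,3)$, and define $\omega_i$ by $\omega_i(b_1) = 1$ and $\omega_i(b_2) = 1/\lambda_i$. Then (\ref{match}) follows from Lemma \ref{product}.

Suppose that both are of cusp type, and put $(\lambda_1,\lambda_2) = (2,3)$. By Lemma \ref{cusp}, each of the two conditions in (\ref{match}) holds on a dense open set of triples. So does the condition that all the $\omega_i$ be nonzero. Hence some triple satisfies all three.

In the remaining case, we may assume that $(G_1,E)$ is of cusp type and $(G_2,E)$ is of product type with fibre $b$. The map $\omega \mapsto (\omega_0(b),\omega_1(b),\omega_2(b))$ is open. By Lemma \ref{cusp}, there are nonempty open intervals $I_0,I_1,I_2$ of positive rationals such that every point of $I_0 \times I_1 \times I_2$ is the image of a triple realizable in $G_1$. Since $\Lambda$ is dense in $\Q_{>0}$, we can choose distinct $\mu_0 \in I_0 \cap \Lambda$ and $\mu_1 \in I_1 \cap \Lambda$. Put $\lambda_1 = \mu_0/\mu_1$. The elements of $\Lambda \cong \Z^2$ which depend on $\lambda_1$ form a cyclic group, which is discrete in the positive reals. So we can choose $\mu_2 \in I_2 \cap \Lambda$ with $\lambda_2 = \mu_0/\mu_2$ independent of $\lambda_1$. Take a triple realizable in $G_1$ with $\omega_i(b) = \mu_i$. Then Lemma \ref{product} gives the second condition in (\ref{match}).

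Now choose a finite index subgroup $D \leq E$ which is small enough for both triples in (\ref{match}). Let $N_1,g_i,\p_1$ and $N_2,h_i,\p_2$ be the corresponding data in $G_1$ and $G_2$. Replacing $N_1$ by $g_0\inv N_1g_0$ and $g_i$ by $g_0\inv g_i$, and doing likewise in $G_2$, we may assume that $g_0 = h_0 = 1$.

Let $V = N_1 *_D N_2$. The maps $\p_1$ and $\p_2$ agree on $D$, so they define $\p: V \to \Q$. Its image is infinite cyclic, and after rescaling we may take it to be $\Z$. Since $\p(D) \neq 0$, the group $\ker\p$ acts on the Bass--Serre tree of $V$ with finitely many orbits of edges. Its vertex stabilizers are conjugates of $\ker\p_1$ and $\ker\p_2$. Hence $\ker\p$ is finitely generated.

For $i = 1,2$, let $A_i = g_iDg_i\inv \leq N_1$ and $\theta_i(g_ieg_i\inv) = h_ieh_i\inv \in N_2$. Let $G'$ be the resulting HNN extension (\ref{pres}). By (R3), we have $\p(A_i) \neq 0$ and $\p(\theta_i(a)) = \lambda_i\p(a)$ for $a \in A_i$. The group $\langle \lambda_1,\lambda_2 \rangle$ has finite index in $\Lambda$, so it contains $2^k$ and $3^k$ for some $k \geq 1$. By Theorem \ref{hnn}, $G'$ has a wild pair.

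It remains to embed $G'$ in $G$. The inclusions of $N_1$ and $N_2$, together with $t_i \mapsto g_ih_i\inv$, respect the relations and so define a homomorphism $G' \to G$. With the convention $t_0 = 1$, every element of $G'$ can be written as
$$x_0\, t_{i_1}\, x_1\, t_{i_2}\inv\, x_2\, t_{i_3} \ldots t_{i_{2m}}\inv\, x_{2m},$$
where $x_k \in N_1$ for even $k$ and $x_k \in N_2$ for odd $k$. Take $m$ minimal. The image of this element is
$$(x_0g_{i_1})(h_{i_1}\inv x_1h_{i_2})(g_{i_2}\inv x_2g_{i_3}) \ldots (g_{i_{2m}}\inv x_{2m}).$$
Suppose that the factor containing $x_k$ lies in $E$, for some $0 < k < 2m$. Then $i_k = i_{k+1}$ by (R1), and the factor lies in $D$ by (R2). A defining relation of $G'$ then reduces $m$, a contradiction. So the inner factors lie alternately in $G_2 \setminus E$ and $G_1 \setminus E$, beginning and ending in $G_2 \setminus E$. If $m \geq 1$, the normal form theorem for amalgams shows that the image is not in $G_1$. Hence an element of the kernel has $m = 0$, lies in $N_1$, and is trivial.
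\qed

\section{Graph groups}

For graph groups, the three problems have the same answer.

\begin{Theorem}
\label{graphs}
For a finite simple graph $\Gamma$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $G(\Gamma)$ has solvable double coset problem;
\item[(ii)] $G(\Gamma)$ has solvable trivial intersection problem;
\item[(iii)] $G(\Gamma)$ has solvable finite generation problem;
\item[(iv)] $\Gamma$ is a transitive forest.
\end{itemize}
\end{Theorem}

\proof
(iv) $\Rw$ (i), (ii), (iii). A product of two finitely generated subgroups is a rational subset, so (i) follows from Theorem \ref{forests}(i). Conditions (ii) and (iii) follow from Theorem \ref{forests}(ii) and the solvability of the word problem.

(i), (ii) or (iii) $\Rw$ (iv). Suppose that $\Gamma$ has an induced path $a \edge b \edge c \edge d$. Then $G(\Gamma)$ contains
$$(F_{a,c} \times \langle b \rangle) *_{\langle b,c \rangle} (F_{d,b} \times \langle c \rangle).$$
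Both sides are of product type, with independent fibres $b$ and $c$. By Theorem \ref{amalgam} there is a wild pair, so (i), (ii) and (iii) all fail.

Suppose that $\Gamma$ has an induced cycle of length 4. Here the argument is classical. The group $G(\Gamma)$ contains, effectively, $F \times F$ for every free group $F$ of finite rank. Given a finitely presented quotient $F/T$, Mihailova's subgroup $H = \{ (u,v) \mid uT = vT \}$ has an explicit finite generating set \cite{Mih}.

First let $F/T$ be torsion-free with unsolvable word problem. For $1 \neq w \in F$, each of the conditions $(w,1) \in H$ and $H \cap \langle (w,1) \rangle \neq 1$ is equivalent to $w \in T$. Hence (i) and (ii) fail. Next let the presentation vary, with $T \neq 1$. The group $H \cap (F \times 1) \cong T$ is finitely generated if and only if $F/T$ is finite. This is undecidable by the Adian--Rabin theorem \cite[Section IV.4]{LS}, so (iii) fails.
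\qed

\section{3-manifold groups}

We come to the main result.

\begin{Theorem}
\label{manifolds}
For a compact connected orientable 3-manifold $M$ with empty or toroidal boundary, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\pi_1(M)$ has solvable double coset problem;
\item[(ii)] $HK$ is recursive for all finitely generated $H,K \leq \pi_1(M)$;
\item[(iii)] $\pi_1(M)$ has no wild pair;
\item[(iv)] every prime summand of $M$ is geometric;
\item[(v)] $\pi_1(M)$ is double coset separable.
\end{itemize}
If they fail, then the trivial intersection problem and the finite generation problem are also unsolvable in $\pi_1(M)$.
\end{Theorem}

\proof
(i) $\Rw$ (ii) $\Rw$ (iii). These follow from the definitions.

(iii) $\Rw$ (iv). Suppose that some prime summand $M_0$ is not geometric. By geometrization, $M_0$ has a nontrivial JSJ decomposition into hyperbolic and Seifert fibred pieces. After passing to a double cover to remove any twisted $I$-bundles over the Klein bottle, we have the following standard description \cite[Chapter 1]{AFW1}. There is at least one JSJ torus, every Seifert piece has a hyperbolic base orbifold, and when a JSJ torus has Seifert pieces on both sides, their fibres are not parallel in it.

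Take an edge of the Bass--Serre tree of this decomposition. Let $E \cong \Z^2$ be its stabilizer and let $G_1,G_2$ be the stabilizers of its endpoints. They generate a subgroup $G_1 *_E G_2$ of $\pi_1(M)$.

If $G_j$ comes from a hyperbolic piece, then $(G_j,E)$ is of cusp type. If it comes from a Seifert piece, then it has a finite index subgroup $F \times \langle b \rangle$, where $F$ is free and nonabelian and $b \in E$ is a nontrivial power of the regular fibre. The intersection of this subgroup with $E$ is $\langle b,c \rangle$ for some $1 \neq c \in F$. If $a \in F$ does not commute with $c$, then $a$ and $c$ generate a free group of rank two. Hence $(G_j,E)$ is of product type with fibre $b$. When both pieces are Seifert fibred, the two fibres are independent in $E$. By Theorem \ref{amalgam}, $\pi_1(M)$ has a wild pair.

(iv) $\Rw$ (v). The group $\pi_1(M)$ is the free product of the groups of the prime summands, and the group of a Sol manifold is polycyclic-by-finite. So Theorem \ref{separable} applies.

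(v) $\Rw$ (i). The group $\pi_1(M)$ is finitely presented. Given $g$, $H$ and $K$, search in parallel for a proof that $g = hk$ with $h \in H$ and $k \in K$, and for a homomorphism to a finite group under which the image of $g$ lies outside the image of $HK$. By (v), exactly one search succeeds.

The last assertion follows from the failure of (iii).
\qed

A knot exterior is prime, and by Thurston's theorem it is geometric exactly when the knot is not a satellite. Here composite knots count as satellites. We obtain:

\begin{Corollary}
\label{knots}
The group of a knot in $S^3$ has solvable double coset problem if and only if the knot is not a satellite.
\end{Corollary}

We close with an example showing that Theorem \ref{manifolds} cannot be obtained from Theorem \ref{graphs} by embedding a graph group.

\begin{Example}
\label{double}
Let $M$ be the double of the exterior of the figure-eight knot. Then $\pi_1(M)$ has a wild pair, although no graph group contained in $\pi_1(M)$ has one.
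\end{Example}

The group $\pi_1(M)$ is an amalgam of two pairs of cusp type, so it has a wild pair by Theorem \ref{amalgam}. Since $M$ has no Seifert piece, centralizers of nontrivial elements of $\pi_1(M)$ are abelian \cite[Chapter 2]{AFW1}. Hence $\pi_1(M)$ contains no copy of $F_2 \times \Z$. If it contains $G(\Gamma)$, then $\Gamma$ has no induced path on three vertices, and so is a transitive forest. By Theorem \ref{graphs}, $G(\Gamma)$ has no wild pair.

\begin{thebibliography}{99}

\bibitem{Ago} I. Agol, Criteria for virtual fibering, {\em J. Topol.} 1 (2008), 269--284.

\bibitem{AFW1} M. Aschenbrenner, S. Friedl and H. Wilton, {\em 3-Manifold Groups}, European Mathematical Society, 2015.

\bibitem{AFW2} M. Aschenbrenner, S. Friedl and H. Wilton, Decision problems for 3-manifolds and their fundamental groups, {\em Geom. Topol. Monogr.} 19 (2015), 201--236.

\bibitem{Bas} H. Bass, Covering theory for graphs of groups, {\em J. Pure Appl. Algebra} 89 (1993), 3--47.

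\bibitem{CCZ} M. Cadilhac, D. Chistikov and G. Zetzsche, Rational subsets of Baumslag--Solitar groups, in {\em ICALP 2020}, LIPIcs 168, 2020.

\bibitem{CDW} E. Chesebro, J. DeBlois and H. Wilton, Some virtually special hyperbolic 3-manifold groups, {\em Comment. Math. Helv.} 87 (2012), 727--787.

\bibitem{Con} J. H. Conway, Unpredictable iterations, in {\em Proceedings of the Number Theory Conference}, Boulder, 1972, 49--52.

\bibitem{Cou} T. Coulbois, Free product, profinite topology and finitely generated subgroups, {\em Internat. J. Algebra Comput.} 11 (2001), 171--184.

\bibitem{DVZ} J. Delgado, E. Ventura and A. Zakharov, Intersection problem for Droms RAAGs, {\em Internat. J. Algebra Comput.} 28 (2018), 1129--1162.

\bibitem{FW} S. Friedl and H. Wilton, The membership problem for 3-manifold groups is solvable, {\em Algebr. Geom. Topol.} 16 (2016), 1827--1850.

\bibitem{KWM} I. Kapovich, R. Weidmann and A. Myasnikov, Foldings, graphs of groups and the membership problem, {\em Internat. J. Algebra Comput.} 15 (2005), 95--128.

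\bibitem{Kaz} I. Kazachkov, The membership problem for right-angled Artin groups and mapping class groups, arXiv:2611.37215, 2026.

\bibitem{LW} J. C. Lennox and J. S. Wilson, On products of subgroups in polycyclic groups, {\em Arch. Math.} 33 (1979), 305--309.

\bibitem{Liu} Y. Liu, A characterization of virtually embedded subsurfaces in 3-manifolds, {\em Trans. Amer. Math. Soc.} 369 (2017), 1237--1264.

\bibitem{LoS} M. Lohrey and B. Steinberg, The submonoid and rational subset membership problems for graph groups, {\em J. Algebra} 320 (2008), 728--755.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, {\em Combinatorial Group Theory}, Springer, 1977.

\bibitem{Mas} B. Maskit, {\em Kleinian Groups}, Springer, 1988.

\bibitem{Mih} K. A. Mihailova, The occurrence problem for direct products of groups, {\em Dokl. Akad. Nauk SSSR} 119 (1958), 1103--1105.

\bibitem{MM} A. Minasyan and L. Mineh, Quasiconvexity of virtual joins and separability of products in relatively hyperbolic groups, {\em Algebr. Geom. Topol.} 25 (2025), 399--488.

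\bibitem{Min} M. L. Minsky, {\em Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{Nib} G. A. Niblo, Separability properties of free groups and surface groups, {\em J. Pure Appl. Algebra} 78 (1992), 77--84.

\bibitem{NW} G. A. Niblo and D. T. Wise, Subgroup separability, knot groups and graph manifolds, {\em Proc. Amer. Math. Soc.} 129 (2001), 685--693.

\bibitem{RSS} E. Rodaro, P. V. Silva and M. Sykiotis, Fixed points of endomorphisms of graph groups, {\em J. Group Theory} 16 (2013), 573--583.

\bibitem{RW} J. H. Rubinstein and S. Wang, $\pi_1$-injective surfaces in graph manifolds, {\em Comment. Math. Helv.} 73 (1998), 499--515.

\bibitem{Sun} H. Sun, Non-LERFness of arithmetic hyperbolic manifold groups and mixed 3-manifold groups, {\em Duke Math. J.} 168 (2019), 655--696.

\bibitem{Wis} D. T. Wise, {\em The Structure of Groups with a Quasiconvex Hierarchy}, Annals of Mathematics Studies 209, Princeton University Press, 2021.

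\end{thebibliography}

\end{document}
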